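\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{innercond}{Condition}
\newenvironment{Condition}[1]{\renewcommand\theinnercond{#1}\innercond}{\endinnercond}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sharp rates and limit laws of the Euler scheme\\ for arbitrary pure-jump L\'evy drivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

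\begin{document}
\maketitle

\begin{abstract}
We determine the rates of convergence of the Euler scheme for stochastic differential equations driven by an arbitrary L\'evy process with no Gaussian part and an infinite L\'evy measure $F$, in any dimension. For a nondegenerate equation, the normalised errors are tight if and only if an explicit condition on the drift, on $F$ and on $F\otimes F$ holds. We identify all limit points, characterise convergence of the whole sequence, and decide when a sharp rate exists. This solves a problem left open by Jacod in 2004, who found the rates under power-law assumptions on $F$. We also prove the limit theorem that he conjectured for a centred version of the scheme.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the exact speed at which the Euler scheme converges for the equation
\begin{equation}\label{eq:sde}
X_t=x_0+\int_0^t f(X_{s-})\dd Y_s .
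\end{equation}
Here $Y$ is an $\R^q$-valued L\'evy process with characteristics $(b,0,F)$ relative to the truncation function $x\ind_{\{|x|\le1\}}$, and $F$ is an infinite measure. The coefficient $f:\R^d\to\R^{d\times q}$ is of class $C^2$, and we assume that the solution does not explode. With $t_i=i/n$ and $\Delta_iY=Y_{t_i}-Y_{t_{i-1}}$, the scheme and its error are
\begin{equation}\label{eq:euler}
X^n_0=x_0,\qquad X^n_{t_i}=X^n_{t_{i-1}}+f(X^n_{t_{i-1}})\Delta_iY,\qquad U^n_t=X^n_{\lfloor nt\rfloor/n}-X_{\lfloor nt\rfloor/n}.
\end{equation}
We write $\bar Y^n_t=Y_{\lfloor nt\rfloor/n}$ and $\bar X^n_t=X_{\lfloor nt\rfloor/n}$. Tightness and weak convergence of processes refer to the $J_1$ topology on $[0,\infty)$, with one time change for all coordinates. Following \cite{Jacod}, a sequence $u_n\to\infty$ is a \emph{rate} if $\{u_nU^n\}$ is tight. A rate is \emph{sharp} if some limit point is nontrivial, that is, not almost surely zero. Our aim is to find all rates and all limit points, for every pair $(b,F)$.

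For drivers with a Gaussian part, and for drivers with finitely many jumps on bounded intervals, the answer has been known since \cite{JP}. The case considered here is the remaining one. It contains the stable, tempered stable and gamma processes, and in it the rate depends on the fine behaviour of $F$ near the origin.

\subsection{Classical approaches to the Euler error}

The standard method \cite{KP,JP,Jacod} regards $U^n$ as the solution of an almost linear equation, forced by the sum of the local errors
\begin{equation}\label{eq:local}
R_i=\int_{(t_{i-1},t_i]}\big(f(X_{s-})-f(X_{t_{i-1}})\big)\dd Y_s .
\end{equation}
A limit theorem for this sum is transferred to $U^n$ by the stability theory of stochastic equations under the UT condition of \cite{JMP}. To describe the leading term of $R_i$, let $Df(x)[v]$ be the derivative of $f$ at $x$ in the direction $v$. Define a linear map $g(x):\R^{q\times q}\to\R^d$ and a remainder $k$ by
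\[
g(x)(y\otimes z)=Df(x)[f(x)y]\,z,\qquad k(x,z)=f(x+f(x)z)-f(x)-Df(x)[f(x)z].
\]
To first order, $R_i$ equals $g(X_{t_{i-1}})\zeta_i$, where
\[
\zeta_i=\int_{(t_{i-1},t_i]}(Y_{s-}-Y_{t_{i-1}})\otimes\dd Y_s .
\]
We call \eqref{eq:sde} \emph{nondegenerate} if $g(x_0)$ is injective. For $d=q=1$ this means $f(x_0)f'(x_0)\ne0$. The next example shows the two mechanisms that produce the error.

\begin{example}\label{ex:basic}
The process $X=(Y,\int_0^\bullet Y_{s-}\otimes\dd Y_s)$ solves a nondegenerate equation of the form \eqref{eq:sde}, and its Euler error is exactly $U^n_t=(0,-\sum_{i\le nt}\zeta_i)$. Suppose that $Y_t=b_0t+\sum_{s\le t}\Delta Y_s$ has finite variation. Let $\rho_s\in(0,1]$ be the relative position of $s$ in its grid cell. Then, with all sums taken over the $i$-th cell,
\[
\zeta_i=\sum_{r<s}\Delta Y_r\otimes\Delta Y_s+\frac1n\sum_s\big(\rho_s\,b_0\otimes\Delta Y_s+(1-\rho_s)\,\Delta Y_s\otimes b_0\big)+\frac{b_0\otimes b_0}{2n^2}.
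\]
The first term comes from pairs of jumps that share a cell. Over a unit of time such pairs have intensity $F\otimes F/(2n)$. The second term attaches to each jump the motion of the driver before and after it, split at a uniformly distributed time.
\end{example}

\subsection{A gap in the literature for general L\'evy measures}

Jacod \cite{Jacod} posed the problem of finding sharp rates when $F$ is infinite. In the scalar notation of that paper, he obtained rates under a bound $F(|x|>r)\le Cr^{-\alpha}$. He proved that the rate $n$ is sharp if $\alpha<1$ and the drift $b_0$ is nonzero. His other limit theorems assume that
\begin{equation}\label{eq:power}
r^\alpha F((r,\infty))\to c_+,\qquad r^\alpha F((-\infty,-r))\to c_-\qquad(r\downarrow0),\qquad c_++c_->0 .
\end{equation}
The sharp rate is then $(n/\log n)^{1/\alpha}$ if $\alpha>1$ or if $Y$ is symmetric, and it is $n/(\log n)^2$ if $\alpha=1$ and $c_+\neq c_-$. He notes that this does not fully solve the problem, and that expressing the rate directly through the tails of $F$ seems difficult \cite[Rem.~1.3]{Jacod}. For $\alpha=1$ he also proposes a centred scheme, and leaves its convergence at rate $n/\log n$ as a conjecture \cite[Rem.~1.4]{Jacod}.

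Later work has changed the model or the statistic. Wang \cite{Wang} extends Jacod's results to a class of pure-jump It\^o semimartingales, and Ben Alaya, Kebaier and Ngo \cite{BKN} treat the multilevel error under Jacod's hypotheses. For symmetric stable drivers, Heiny and Podolskij \cite{HP} study the realised quadratic variation, and Wang and Ye \cite{WY} study McKean--Vlasov equations. Hirokane \cite{Hirokane} allows very general semimartingales, but only as additive noise. We know of no earlier condition that is necessary and sufficient for a rate, and of no description of the limit points for a general $F$.

\subsection{Overview of the main results}

We associate with $Y$ a second L\'evy process, its \emph{tensor square}, whose jumps are the products $x\otimes y$ with intensity $F\otimes F$. A sequence is a rate precisely when it normalises the increments over time $1/n$ of both processes to tight families (Theorem~\ref{thm:rates}). This gives a formula for the sharp rate and a test for its existence (Proposition~\ref{prop:exist}). For the gamma process no sharp rate exists. Theorem~\ref{thm:limit} identifies every limit point, also for centred schemes. It yields a criterion for convergence (Proposition~\ref{prop:conv}) and a proof of Jacod's conjecture (Proposition~\ref{prop:centred}).

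The reduction to local errors and the separate treatment of large jumps, with their uniform marks, are taken from \cite{JP,JJM,Jacod}. Products of two jumps are already visible in Jacod's limit laws and in his centring. What is new is a pair of one-cell estimates, Lemmas~\ref{lem:linear} and~\ref{lem:cell}, which need no regularity of $F$ and are precise enough to give the converse statements as well.

\section{Extending sharp rates to all L\'evy measures}\label{sec:main}

Matrices carry the Euclidean inner product, so $\theta\cdot(x\otimes y)=x^\top\theta y$ and $|x\otimes y|=|x||y|$. The \emph{exponent} of a L\'evy process $L$ is the continuous function $\varphi$ with $\E e^{\ii\xi\cdot L_t}=e^{-t\varphi(\xi)}$. For $0<\delta\le1$, let $F_\delta$ be the restriction of $F$ to $\{|x|\le\delta\}$, and put
\[
b(\delta)=b-\int_{|x|>\delta}x\,F_1(\mathrm dx),\qquad \sigma^2(\delta)=\int|x|^2F_\delta(\mathrm dx),\qquad \kappa(r)=1-e^{\ii r}+\ii r .
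\]
Define
\begin{align*}
\psi_\delta(\xi)&=-\ii\,\xi\cdot b(\delta)+\int\kappa(\xi\cdot x)\,F_\delta(\mathrm dx),&&\xi\in\R^q,\\
\chi_\delta(\theta)&=-\ii\,\theta\cdot\big(b(\delta)\otimes b(\delta)\big)+\iint\kappa\big(\theta\cdot(x\otimes y)\big)\,F_\delta(\mathrm dx)F_\delta(\mathrm dy),&&\theta\in\R^{q\times q}.
\end{align*}
Thus $\psi_\delta$ is the exponent of the process $Y^\delta$ obtained from $Y$ by deleting the jumps larger than $\delta$. We write $\psi=\psi_1$ and $\chi=\chi_1$. The tensor square is the L\'evy process with exponent $\chi$.

\subsection{Rates of the classical scheme}

All rates are determined by the function
\[
Q(v)=\sup_{|\xi|\le v}|\psi(\xi)|+\sup_{|\theta|\le v}|\chi(\theta)|,\qquad v\ge0 .
\]
It is continuous and nondecreasing, with $Q(0)=0$. It is unbounded because $F$ is infinite, as \eqref{eq:Q} below shows.

\begin{Condition}{C1}\label{C1}
We have $u_n\to\infty$ and $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}Q(\delta u_n)/n=0$.
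\end{Condition}

\begin{criterion}[Condition~\ref{C1} in terms of $b$ and $F$]
Put
\begin{align*}
G_1(v)&=\int(1\wedge v^2|x|^2)F_1(\mathrm dx),&B_1(v)&=b-\int_{v|x|>1}x\,F_1(\mathrm dx),\\
G_2(v)&=\int G_1(v|x|)\,F_1(\mathrm dx),&B_2(v)&=b\otimes b-\iint_{v|x||y|>1}x\otimes y\,F_1(\mathrm dx)F_1(\mathrm dy).
\end{align*}
By Lemma~\ref{lem:exponent}, with constants depending only on $q$,
\begin{equation}\label{eq:Q}
Q(v)\asymp G_1(v)+G_2(v)+v|B_1(v)|+v|B_2(v)| .
\end{equation}
By the same lemma, a sequence $u_n\to\infty$ satisfies Condition~\ref{C1} if and only if $Q(u_n)=O(n)$ and
\begin{equation}\label{eq:tails}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\Big(F_1(u_n|x|>K)+(F_1\otimes F_1)(u_n|x||y|>K)\Big)=0 .
\end{equation}
\end{criterion}

\begin{theorem}\label{thm:rates}
For a sequence $u_n\to\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] Condition~\ref{C1} holds.
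\item[(b)] $(u_n)$ is a rate for every equation \eqref{eq:sde} driven by $Y$, in every dimension $d$.
\item[(c)] $(u_n)$ is a rate for one nondegenerate equation driven by $Y$.
\end{enumerate}
Suppose that these hold and that the equation is nondegenerate. Then the rate is sharp if and only if $\limsup Q(u_n)/n>0$, and all limit points are nontrivial if and only if $\liminf Q(u_n)/n>0$.
\end{theorem}

Some nondegeneracy is needed for the converse, since the scheme is exact when $f$ is constant. For degenerate equations we claim only the implication from (a) to (b).

\begin{proposition}\label{prop:exist}
Let the equation be nondegenerate.
\begin{enumerate}
\item[(i)] There is a rate all of whose limit points are nontrivial if and only if, for some $L>1$, $\limsup_{v\to\infty}Q(v/L)/Q(v)<1$. In that case any solution of
\[
Q(u_n)=n
\]
is such a rate, and any two such rates are of the same order.
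\item[(ii)] A sharp rate exists if and only if $\lim_{\delta\downarrow0}\limsup_mQ(\delta v_m)/Q(v_m)=0$ for some $v_m\to\infty$.
\end{enumerate}
\end{proposition}

\begin{example}\label{ex:gamma}
Let $Y$ be the gamma process, so that $F(\mathrm dx)=x^{-1}e^{-x}\dd x$ on $(0,\infty)$ and $b=\int xF_1(\mathrm dx)$. For large $v$ we have $G_1(v)\asymp\log v$, $G_2(v)\asymp(\log v)^2$, $v|B_1(v)|\le1$ and $v|B_2(v)|\le1+\log v$. Hence $Q(v)\asymp(\log v)^2$. For a nondegenerate equation, $(u_n)$ is therefore a rate exactly when $\log u_n=o(\sqrt n)$, and \emph{no rate is sharp}.
\end{example}

\begin{example}\label{ex:log}
Let $b=0$ and $F(\mathrm dx)=|x|^{-1-\alpha}(\log(e/|x|))^p\dd x$ on $[-1,1]$, with $0<\alpha<2$ and $p\in\R$. Then $B_1=0$, $B_2=0$ and, with $L=\log v$,
\[
G_1(v)\asymp v^\alpha L^p,\qquad G_2(v)\asymp v^\alpha\Big(L^p+\int_0^L(1+t)^p(1+L-t)^p\dd t\Big).
\]
A sharp rate is thus $u_n=(n/\ell_n)^{1/\alpha}$, where
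\[
\ell_n=(\log n)^{2p+1}\ \text{ if }p>-1,\qquad \ell_n=\frac{\log\log n}{\log n}\ \text{ if }p=-1,\qquad \ell_n=(\log n)^p\ \text{ if }p<-1 .
\]
Jacod's rate is the case $p=0$.
\end{example}

\subsection{Limit points and centred schemes}

For deterministic matrices $\gamma_n\in\R^{q\times q}$, consider the \emph{centred scheme}
\begin{equation}\label{eq:centred}
X^n_{t_i}=X^n_{t_{i-1}}+f(X^n_{t_{i-1}})\Delta_iY+g(X^n_{t_{i-1}})\gamma_n ,
\end{equation}
whose error is again denoted by $U^n$. The classical scheme is the case $\gamma_n=0$.

\begin{Condition}{C2}\label{C2}
We have $u_n\to\infty$, $n\gamma_n\to0$ and, locally uniformly,
\[
\frac{\psi(u_n\xi)}n\to\Psi(\xi),\qquad\frac{\chi(u_n\theta)}n+2\ii\,nu_n\,\theta\cdot\gamma_n\to\Phi(\theta).
\]
\end{Condition}

The limits $\Psi$ and $\Phi$ are exponents of L\'evy processes. Condition~\ref{C1} says that $e^{-\psi(u_n\cdot)/n}$ and $e^{-\chi(u_n\cdot)/n}$ are equicontinuous at the origin, so the corresponding laws are tight. Hence, \emph{under Condition~\ref{C1}, every subsequence has a further subsequence along which Condition~\ref{C2} holds with $\gamma_n=0$.}

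We now construct the limit. Let $W$ be a L\'evy process with exponent $\Psi$, and let $\rho$ be independent of $W$ and uniform on $[0,1]$. Put
\begin{gather*}
(w^-,w^+)=(W_\rho,\,W_1-W_\rho),\qquad \eta(x)=w^-\otimes x+x\otimes w^+,\\
c(x)=\E\big[\eta(x)\ind_{\{|\eta(x)|\le1\}}\big],\qquad \Psi_x(\theta)=\tfrac12\big(\Psi(\theta x)+\Psi(\theta^\top x)\big).
\end{gather*}
Attach independent copies $(w_s^-,w_s^+)$ of $(w^-,w^+)$ to the jump times $s$ of $Y$. Let $V$ be a L\'evy process, independent of $Y$ and of these marks, with exponent
\begin{equation}\label{eq:Upsilon}
\Upsilon(\theta)=\tfrac12\Phi(\theta)-\int\big(\Psi_x(\theta)+\ii\,\theta\cdot c(x)\big)F_1(\mathrm dx).
\end{equation}
Finally, define
\begin{align}
Z_t&=V_t+\lim_{\delta\downarrow0}\Big(\sum_{s\le t,\ |\Delta Y_s|>\delta}\big(w_s^-\otimes\Delta Y_s+\Delta Y_s\otimes w_s^+\big)-t\int_{|x|>\delta}c(x)F_1(\mathrm dx)\Big),\label{eq:Z}\\
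I_t&=\int_0^tg(X_{s-})\dd Z_s+\sum_{s\le t}k(X_{s-},\Delta Y_s)\,w_s^+ .\label{eq:I}
\end{align}
Lemma~\ref{lem:welldef} shows that these definitions make sense.

\begin{theorem}\label{thm:limit}
Suppose that Condition~\ref{C2} holds, possibly only along a subsequence. Then, along that subsequence, the error of \eqref{eq:centred} satisfies $(\bar Y^n,u_nU^n)\Rightarrow(Y,U)$, where $U$ is the unique solution of
\begin{equation}\label{eq:U}
U_t=\int_0^tDf(X_{s-})[U_{s-}]\dd Y_s-I_t .
\end{equation}
If the equation is nondegenerate, the law of $(Y,U)$ determines $(\Psi,\Phi)$. In particular, $U$ is then trivial if and only if $\Psi=0$ and $\Phi=0$.
\end{theorem}

Together with Theorem~\ref{thm:rates}, this describes every limit point for every rate of a nondegenerate equation. The process $V$ records pairs of small jumps. The marks record the motion of $Y$ around a jump of macroscopic size. In Example~\ref{ex:log} the marks vanish for $p\ge-1$. For $p<-1$ they do not, because $G_1(u_n)\asymp n$, and the limiting error then jumps together with $Y$. Table~\ref{tab} compares these results with the earlier ones.

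\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline\hline
Infinite $F$, no Gaussian part&Jacod \cite{Jacod}&This paper\\
\hline
Sufficient condition for a rate&power bound on $F$&Condition~\ref{C1}\\
Necessary condition for a rate&--&Condition~\ref{C1}\\
Limit laws&under \eqref{eq:power}, or at rate $n$&all limit points\\
Existence of a sharp rate&special cases&characterised\\
Limit of the centred scheme&conjectured&proved\\
\hline
\end{tabular}
\caption{Results on the normalised Euler error. The converse statements concern nondegenerate equations.}\label{tab}
\end{table}

\begin{proposition}\label{prop:conv}
For a nondegenerate equation and the classical scheme, $(\bar Y^n,u_nU^n)$ converges in law if and only if Condition~\ref{C2} holds with $\gamma_n=0$.
\end{proposition}

The last result confirms the conjecture in \cite[Rem.~1.4]{Jacod}. The centring below is the one proposed there, written as a double integral.

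\begin{proposition}\label{prop:centred}
Let $d=q=1$ and assume \eqref{eq:power} with $\alpha=1$. Put
\[
u_n=\frac n{\log n},\qquad \gamma_n=-\frac1{2n^2}\iint_{u_n|xy|>1}xy\,F_1(\mathrm dx)F_1(\mathrm dy).
\]
Then Condition~\ref{C2} holds with $\Psi(\xi)=\ii(c_+-c_-)\xi$ and
\[
\Phi(\theta)=\int\big(1-e^{\ii\theta r}+\ii\theta r\ind_{\{|r|\le1\}}\big)\big((c_+^2+c_-^2)\ind_{\{r>0\}}+2c_+c_-\ind_{\{r<0\}}\big)\frac{\mathrm dr}{r^2}.
\]
Hence the normalised error of the centred scheme converges in law, and its limit is nontrivial whenever $f(x_0)f'(x_0)\ne0$.
\end{proposition}

\section{Proofs}\label{sec:proofs}

We use two known results. The UT condition enters only as the conclusion of the first and the hypothesis of the second.
\begin{enumerate}
\item[(F1)] \cite[Lem.~2.1]{Jacod}. Let the rows $(\xi^n_i)_{i\ge1}$ be i.i.d., and suppose that $\sum_{i\le n}\xi_i^n$ converges in law. Then $\sum_{i\le nt}\xi^n_i$ converges weakly to the L\'evy process having that limit law at time one, and these processes satisfy UT.
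\item[(F2)] \cite[Thm.~5.4]{KP}. Let $A^n$ be adapted and c\`adl\`ag, let $S^n$ be semimartingales satisfying UT, and suppose $(A^n,S^n)\Rightarrow(A,S)$. Let the continuous functions $H_n$ converge locally uniformly to $H$, and let $\Xi^n=A^n+\int H_n(\Xi^n_-)\dd S^n$. If $\Xi=A+\int H(\Xi_-)\dd S$ has a global solution and pathwise uniqueness holds up to every stopping time, then $(A^n,S^n,\Xi^n)\Rightarrow(A,S,\Xi)$.
\end{enumerate}

Write $h=1/n$ and $u=u_n$. The constants $C$ do not depend on $n$, on $\delta$, or on the starting point of a cell. In Sections~\ref{sec:linear}--\ref{sec:prooflimit} we assume Condition~\ref{C2}. By Lemma~\ref{lem:exponent}(a), it implies
\begin{gather}
\sup_n\,h\big(G_1(u)+u|B_1(u)|\big)<\infty,\label{eq:B1}\\
\sup_n\,hG_2(u)<\infty,\qquad\lim_{K\to\infty}\limsup_n\,h\big(G_1(u/K)+G_2(u/K)\big)=0 .\label{eq:B2}
\end{gather}
Here the statements on $G_2$ use only the real part of $\chi$, which the centring does not affect.

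Fix $0<\delta\le1$ and take $n$ so large that $1/u<\delta$. On the cell $[0,h]$ we split $Y^\delta$ into the \emph{bulk} $S=Y^{1/u}$ and the \emph{medium jumps}, whose sizes lie in $M=\{1/u<|x|\le\delta\}$. Denote the medium jumps by $x_1,\dots,x_N$ and their times by $\tau_1<\dots<\tau_N$. They form a Poisson process independent of $S$. Put
\[
\Sigma_t=\sum_{\tau_j\le t}|x_j|,\qquad\Sigma=\Sigma_h,\qquad a^2=h\sigma^2(1/u)+h^2|b(1/u)|^2,\qquad\zeta^\delta=\int_0^hY^\delta_{s-}\otimes\dd Y^\delta_s .
\]
From \eqref{eq:B1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:basic}
ua\le C,\qquad hF(|x|>1/u)\le C,\qquad n\E\Sigma^2\le\sigma^2(\delta)\big(1+hF(M)\big)\le C\sigma^2(\delta).
\end{equation}
Let $\|\cdot\|$ be the $L^2$ norm conditional on the times and sizes of the medium jumps. For adapted c\`adl\`ag $H$ and $t\le h$, the It\^o isometry gives
\begin{equation}\label{eq:iso}
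\Big\|\int_0^tH_{s-}\dd Y^\delta_s\Big\|\le Ca\sup_{s\le t}\|H_s\|+\sum_{\tau_j\le t}|x_j|\,\|H_{\tau_j-}\| .
\end{equation}

All approximation errors will be bounded in terms of
\[
\Omega_n(\delta)=na^2+\int\big(|x|^2+\omega(|x|)^2+\omega(|x|^2)\big)F_\delta(\mathrm dx),\qquad\omega(r)=h\int_{u|y|>1}(1\wedge ur|y|)\,F_1(\mathrm dy).
\]

\begin{lemma}\label{lem:Omega}
We have $\limsup_n\Omega_n(1)<\infty$ and $\lim_{\delta\downarrow0}\limsup_n\Omega_n(\delta)=0$.
\end{lemma}

\begin{proof}
For $1/u<r\le1$, Cauchy--Schwarz gives $|b(1/u)|\le|b(r)|+\sigma(r)F(|x|>1/u)^{1/2}$. By \eqref{eq:basic}, $\limsup_nh|b(1/u)|^2\le C\sigma^2(r)$ for every $r$. Therefore $na^2\to0$.

Let $K\ge1$. Split the integral defining $\omega$ at $u|y|=K$, and apply Cauchy--Schwarz to the upper part. This gives
\[
\omega(r)\le CKr+\big(hG_1(u/K)\big)^{1/2}\big(hG_1(ur)\big)^{1/2}.
\]
We also have $1\wedge u|x|^2|y|\le K^2|x|^2+1\wedge(u|x||y|/K)^2$. Consequently
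\[
\int\big(\omega(|x|)^2+\omega(|x|^2)\big)F_\delta(\mathrm dx)\le CK^2\sigma^2(\delta)+2h^2G_1(u/K)G_2(u)+hG_2(u/K).
\]
Taking $K=\delta=1$ gives the first claim. For the second, let $n\to\infty$, then $\delta\downarrow0$, then $K\to\infty$, and use \eqref{eq:B2}.
\end{proof}

\subsection{Convergence of the iterated integrals}\label{sec:linear}

The following estimate explains the appearance of the tensor square.

\begin{lemma}\label{lem:linear}
Fix $\lambda\in\R^q$ and $\theta\in\R^{q\times q}$, and put $\Theta=\lambda\cdot Y^\delta_h+u\,\theta\cdot\zeta^\delta$. For large $n$,
\[
\Big|n\E(1-e^{\ii\Theta})-\psi_\delta(\lambda)-\frac h2\chi_\delta(u\theta)\Big|\le C\,\Omega_n(\delta)^{1/2},\qquad n\big(\E|1-e^{\ii\Theta}|\big)^2\le C\,\Omega_n(\delta).
\]
In particular, $u\zeta^\delta\to0$ in probability for each fixed $\delta$.
\end{lemma}

\begin{proof}
Abbreviate $\Omega=\Omega_n(\delta)$, which is bounded by Lemma~\ref{lem:Omega}. Write $\Theta=D+\sum_{j<l}A_{jl}$, where $A_{jl}=u\,\theta\cdot(x_j\otimes x_l)$ and
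\[
D=\lambda\cdot Y_h^\delta+u\,\theta\cdot\Big(\int_0^hS_{s-}\otimes\dd S_s+\sum_j\big(S_{\tau_j}\otimes x_j+x_j\otimes(S_h-S_{\tau_j})\big)\Big).
\]
Since $ua\le C$, we have $\|D\|\le C(a+\Sigma)$, and so $n\E D^2\le C\Omega$. With $m=\int_Mx\,F(\mathrm dx)=b(\delta)-b(1/u)$, the mean is
\begin{equation}\label{eq:meanD}
n\E D=\lambda\cdot b(\delta)+\frac{uh}2\,\theta\cdot\big(b(\delta)\otimes b(\delta)-m\otimes m\big).
\end{equation}

Put $p_{jl}=1\wedge u|x_j||x_l|$, so that $|1-e^{\ii A_{jl}}|\le Cp_{jl}$. Let $\mathcal A=\sum_{j<l}p_{jl}$, and let $\mathcal A'$ be the sum of the products $p_{jl}p_{j'l'}$ over distinct pairs $\{j,l\}\ne\{j',l'\}$. The moment formula for Poisson processes and Cauchy--Schwarz give
\[
n(\E\mathcal A)^2\le h\Big(\int_M\omega(|x|)F(\mathrm dx)\Big)^2\le hF(M)\int\omega(|x|)^2F_\delta(\mathrm dx)\le C\Omega .
\]
In $n\E\mathcal A'$, two pairs with a common index contribute at most $C\int\omega(|x|)^2F_\delta(\mathrm dx)$, and disjoint pairs contribute at most $Cn(\E\mathcal A)^2$. Hence
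\[
n\E\mathcal A'\le C\Omega,\qquad n\E\mathcal A^2\le hG_2(u)+2n\E\mathcal A'\le C .
\]
As $|1-e^{\ii\Theta}|\le|D|+C\mathcal A$, the second inequality of the lemma follows.

For real numbers $r_j$, induction on their number shows that
\[
\Big|1-e^{\ii\sum_jr_j}-\sum_j(1-e^{\ii r_j})\Big|\le\sum_{j<l}|1-e^{\ii r_j}|\,|1-e^{\ii r_l}| .
\]
Apply this to $D$ and the $A_{jl}$. The expected error, multiplied by $n$, is at most $Cn\E(|D|\mathcal A+\mathcal A')\le C\Omega^{1/2}$. Using $1-e^{\ii D}=-\ii D+O(D^2)$, we obtain
\[
n\E(1-e^{\ii\Theta})=-\ii n\E D+\frac h2\iint_{M\times M}\big(1-e^{\ii u\theta\cdot(x\otimes y)}\big)F(\mathrm dx)F(\mathrm dy)+O(\Omega^{1/2}).
\]
By \eqref{eq:meanD}, the two explicit terms add up to
\[
-\ii\lambda\cdot b(\delta)+\frac h2\Big(-\ii u\,\theta\cdot\big(b(\delta)\otimes b(\delta)\big)+\iint_{M\times M}\kappa\big(u\theta\cdot(x\otimes y)\big)F(\mathrm dx)F(\mathrm dy)\Big).
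\]
Now use $|\kappa(r)|\le r^2/2$. Replacing $-\ii\lambda\cdot b(\delta)$ by $\psi_\delta(\lambda)$ costs at most $C\sigma^2(\delta)$. Adding the pairs in which one jump has size at most $1/u$ costs at most $Chu^2\sigma^2(1/u)\sigma^2(\delta)\le C\sigma^2(\delta)$. This proves the first inequality. The last assertion follows from the second inequality with $\lambda=0$ and $\theta$ arbitrary.
\end{proof}

We next remove the truncation. The difference $\psi-\psi_\delta$ is bounded, so $h\psi_\delta(u\,\cdot)\to\Psi$ locally uniformly. Substituting $b=b(\delta)+\int_{|x|>\delta}xF_1(\mathrm dx)$ in the definition of $\chi$ gives
\[
\chi(\theta)-\chi_\delta(\theta)=\int_{|x|>\delta}\big(\psi_\delta(\theta x)+\psi_\delta(\theta^\top x)\big)F_1(\mathrm dx)+\iint_{|x|,|y|>\delta}\big(1-e^{\ii\theta\cdot(x\otimes y)}\big)F_1(\mathrm dx)F_1(\mathrm dy).
\]
The last term is bounded in $\theta$. Therefore
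\begin{equation}\label{eq:Phidelta}
h\chi_\delta(u\theta)+2\ii nu\,\theta\cdot\gamma_n\ \to\ \Phi_\delta(\theta):=\Phi(\theta)-2\int_{|x|>\delta}\Psi_x(\theta)F_1(\mathrm dx).
\end{equation}

For $0<\eps\le1$, define
\[
J^\eps_t=\sum_{s\le t,\ |\Delta Y_s|>\eps}\Delta Y_s,\qquad P^\eps_t=\sum_{s\le t,\ |\Delta Y_s|>\eps}w_s^+,
\]
and the discrete counterparts
\[
Z^n_t=u\sum_{i\le nt}(\zeta_i-\gamma_n),\qquad J^{n,\eps}_t=J^\eps_{\lfloor nt\rfloor/n},\qquad P^{n,\eps}_t=u\sum_{s\le\lfloor nt\rfloor/n,\ |\Delta Y_s|>\eps}\big(Y_{\lceil ns\rceil/n}-Y_s\big).
\]

\begin{proposition}\label{prop:array}
The processes $(\bar Y^n,Z^n,J^{n,\eps},P^{n,\eps})$ satisfy UT and converge weakly to $(Y,Z,J^\eps,P^\eps)$.
\end{proposition}

\begin{proof}
The increments over the cells are i.i.d. By (F1), it suffices to prove convergence of the characteristic functions at time one. Fix $(\lambda,\theta,\lambda',\mu)$ and put
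\[
\phi_n=\E\exp\ii\big(\lambda\cdot Y_h+u\,\theta\cdot\zeta_1+\lambda'\cdot J^\eps_h+\mu\cdot P^{n,\eps}_h\big).
\]
The characteristic function in question is $\phi_n^n\,e^{-\ii nu\theta\cdot\gamma_n}$. Let $\delta<\eps$, and distinguish cases according to the number of jumps larger than $\delta$ in the first cell. Two or more occur with probability $O(h^2)$ for fixed $\delta$.

If there is none, the phase is the variable $\Theta$ of Lemma~\ref{lem:linear}. Thus $|1-\phi_n|\le2hF(|x|>\delta)+\E|1-e^{\ii\Theta}|$. Since $\delta$ is arbitrary, Lemmas~\ref{lem:Omega} and~\ref{lem:linear} give $n|1-\phi_n|^2\to0$. Hence
\[
n\log\phi_n=-n(1-\phi_n)+o(1).
\]

If there is exactly one, of size $x$, then it occurs at a uniform time $\rho h$ and
\[
\zeta_1=\zeta^\delta+Y^\delta_{\rho h}\otimes x+x\otimes(Y^\delta_h-Y^\delta_{\rho h}).
\]
Here $u\zeta^\delta\to0$ and $Y^\delta_h\to0$ in probability. Also $u(Y^\delta_{\rho h},Y^\delta_h-Y^\delta_{\rho h})\Rightarrow(w^-,w^+)$, because $h\psi_\delta(u\,\cdot)\to\Psi$. The phase therefore converges in law to
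\[
\ell(x)=\lambda\cdot x+\theta\cdot\eta(x)+(\lambda'\cdot x+\mu\cdot w^+)\ind_{\{|x|>\eps\}}.
\]

The first case has probability $1-O(h)$, and $n\E(1-e^{\ii\Theta})=O(\sqrt n)$. Combining the cases with Lemma~\ref{lem:linear} and \eqref{eq:Phidelta}, we find
\[
\limsup_n\big|n(1-\phi_n)+\ii nu\,\theta\cdot\gamma_n-\Lambda_\delta\big|\le C\limsup_n\Omega_n(\delta)^{1/2},
\]
where, with $c_\delta=\int_{|x|>\delta}c(x)F_1(\mathrm dx)$,
\[
\Lambda_\delta=\Big[\tfrac12\Phi_\delta(\theta)-\ii\theta\cdot c_\delta\Big]+\Big[\psi_\delta(\lambda)+\int_{|x|>\delta}\big(1-\E e^{\ii\ell(x)}\big)F(\mathrm dx)+\ii\theta\cdot c_\delta\Big].
\]
As $\delta\downarrow0$, the first bracket tends to $\Upsilon(\theta)$. The second is the exponent of $(Y,Z-V,J^\eps,P^\eps)$ with the limit in \eqref{eq:Z} replaced by its approximation at level $\delta$. Thus $\Lambda_\delta$ tends to the exponent of $(Y,Z,J^\eps,P^\eps)$, and Lemma~\ref{lem:Omega} completes the proof.
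\end{proof}

\subsection{Controlling the nonlinear remainder}\label{sec:remainder}

In this subsection $f$ has compact support. The next lemma uses only \eqref{eq:B1}, which will matter in Section~\ref{sec:proofrates}.

\begin{lemma}\label{lem:cell}
Let $X^x$ solve \eqref{eq:sde} with driver $Y^\delta$ and starting point $x$, and put $R^x_t=\int_0^t(f(X^x_{s-})-f(x))\dd Y^\delta_s$. Then, for $t\le h$,
\begin{gather}
\Big\|\sup_{s\le h}|X^x_s-x|\Big\|\le C(a+\Sigma),\qquad\|R^x_t\|\le C(a+\Sigma_t)^2,\label{eq:cell1}\\
u\,\|R^x_h-g(x)\zeta^\delta\|\le C\Big(a^2+\Sigma^2+uN\sum_{j<l}|x_j|^2|x_l|\Big).\label{eq:cell2}
\end{gather}
\end{lemma}

\begin{proof}
We have $|X^x_t-x|\le|\int_0^tf(X^x_{s-})\dd S_s|+C\Sigma_t$. Doob's inequality gives the first bound in \eqref{eq:cell1}, and also $\|X^x_t-x\|\le C(a+\Sigma_t)$. The second bound then follows from \eqref{eq:iso}.

By Kunita's inequality \cite[Thm.~4.4.23]{Applebaum}, the conditional fourth moment of $\int_0^tf(X^x_{s-})\dd S_s$ is at most
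\[
C\Big(a^4+h\int|z|^4F_{1/u}(\mathrm dz)\Big)\le Ca^2/u^2 .
\]
Since $a^2\le Ca/u$, it follows that
\[
\big\||X^x_t-x|^2\big\|+\|R_t^x\|\le C(a/u+\Sigma_t^2).
\]
Now $X^x_t-x=f(x)Y^\delta_t+R^x_t$. By Taylor's formula, the process
\[
H_t=f(X^x_t)-f(x)-Df(x)[f(x)Y^\delta_t]
\]
satisfies $|H_t|\le C(|R^x_t|+|X^x_t-x|^2)$, and hence $\|H_t\|\le C(a/u+\Sigma_t^2)$. By Fatou's lemma the same bound holds for left limits, with $\Sigma_{t-}$ in place of $\Sigma_t$. Finally, $R_h^x-g(x)\zeta^\delta=\int_0^hH_{s-}\dd Y_s^\delta$, so \eqref{eq:iso} yields
\[
u\,\|R^x_h-g(x)\zeta^\delta\|\le C\Big(a^2+ua\Sigma^2+a\Sigma+u\sum_l|x_l|\,\Sigma_{\tau_l-}^2\Big).
\]
It remains to use $ua\le C$ and $\Sigma_{\tau_l-}^2\le N\sum_{j<l}|x_j|^2$.
\end{proof}

The large jumps leave a correction term, which is approximated by
\[
K^{n,\eps}_t=\sum_{s\le t}k\big(\bar X^n_{s-},\Delta J^{n,\eps}_s\big)\,\Delta P^{n,\eps}_s .
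\]

\begin{proposition}\label{prop:remainder}
Put $r_i=R_i-g(X_{t_{i-1}})\zeta_i$. For all $T,\beta>0$,
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\Pro\Big(\sup_{t\le T}\Big|u\sum_{i\le nt}r_i-K^{n,\eps}_t\Big|>\beta\Big)=0 .
\]
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:cell} with $\delta=\eps$. Call a cell \emph{ordinary} if it contains no jump larger than $\eps$. The process $K^{n,\eps}$ does not move at the end of such a cell. The Poisson moment formula gives
\[
\E\Big[N\sum_{j\ne l}(1\wedge u|x_j|^2|x_l|)\Big]\le\big(2+hF(M)\big)\,h\int\omega(|x|^2)F_\eps(\mathrm dx).
\]
By \eqref{eq:basic}, \eqref{eq:cell2} and the Markov property,
\[
\E\sum_{i\le nT,\ i\text{ ordinary}}(1\wedge u|r_i|)\le CT\,\Omega_n(\eps).
\]
By Lemma~\ref{lem:Omega}, the ordinary cells are therefore negligible in the double limit.

Now fix $\eps$ and condition on $J^\eps$, which is independent of $Y^\eps$. The number of other cells in $[0,T]$ stays bounded, and for large $n$ each contains exactly one jump larger than $\eps$. Consider such a cell $(t_{i-1},t_i]$, with jump $z$ at time $\tau$, and put
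\[
x=X_{t_{i-1}},\qquad w_n^-=u(Y_{\tau-}-Y_{t_{i-1}}),\qquad w_n^+=u(Y_{t_i}-Y_\tau).
\]
The variables $u\Sigma$ are tight, because $\E N\le C$ and $\Pro(\max_ju|x_j|>K)\le hG_1(u/K)$. Thus $w_n^\pm$ are tight and $u(a+\Sigma)^2\to0$ in probability. Apply \eqref{eq:cell1} before $\tau$ with starting point $x$, and after $\tau$ with starting point $X_\tau$. We get $u(X_{\tau-}-x)=f(x)w_n^-+o_\Pro(1)$, and
\begin{align*}
uR_i&=u\big(f(X_{\tau-})-f(x)\big)z+\big(f(X_\tau)-f(x)\big)w_n^++o_\Pro(1)\\
&=g(x)(w_n^-\otimes z)+\big(f(x+f(x)z)-f(x)\big)w_n^++o_\Pro(1).
\end{align*}
By Lemma~\ref{lem:linear}, $u\zeta_i=w_n^-\otimes z+z\otimes w_n^++o_\Pro(1)$. Subtracting gives $ur_i=k(x,z)w_n^++o_\Pro(1)$, and $k(x,z)w_n^+$ is the jump of $K^{n,\eps}$ at $t_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{sec:prooflimit}

\emph{Convergence.} Suppose first that $f$ has compact support. We have
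\[
\bar X^n_t=x_0+\sum_{i\le nt}R_i+\int_0^tf(\bar X^n_{s-})\dd\bar Y^n_s .
\]
The integrand in \eqref{eq:local} is bounded and tends to zero pointwise. By dominated convergence for stochastic integrals, $\sum_{i\le nt}R_i\to0$ in probability, locally uniformly in $t$. Proposition~\ref{prop:array} and (F2) now show that
\[
\Big(\bar X^n,\int g(\bar X^n_-)\dd Z^n\Big)\Rightarrow\Big(X,\int g(X_-)\dd Z\Big),
\]
jointly with the four processes in that proposition.

With probability tending to one, all nonzero jumps of $J^{n,\eps}$ on a bounded interval are larger than $\eps$. On this event we may insert into $K^{n,\eps}$ a continuous cutoff that discards jumps of $J^{n,\eps}$ smaller than $\eps/2$. This makes $K^{n,\eps}$ a $J_1$-continuous functional of $(\bar X^n,J^{n,\eps},P^{n,\eps})$, with the same time changes. So $K^{n,\eps}$ converges, jointly with the above, to the part of the sum in \eqref{eq:I} over $|\Delta Y_s|>\eps$. As $\eps\downarrow0$, this part converges locally uniformly to the whole sum, by Lemma~\ref{lem:welldef}. Put
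\[
I^n_t=u\sum_{i\le nt}\big(R_i-g(X_{t_{i-1}})\gamma_n\big)=\int_0^tg(\bar X^n_{s-})\dd Z^n_s+u\sum_{i\le nt}r_i .
\]
Proposition~\ref{prop:remainder} and the usual approximation theorem \cite[Thm.~3.2]{Billingsley} give $(\bar Y^n,\bar X^n,I^n)\Rightarrow(Y,X,I)$.

With $\Gamma^n_t=\lfloor nt\rfloor\gamma_n$, the scheme \eqref{eq:centred} gives
\[
uU^n=\int u\big(f(\bar X^n_-+U^n_-)-f(\bar X^n_-)\big)\dd\bar Y^n+\int u\big(g(\bar X^n_-+U^n_-)-g(\bar X^n_-)\big)\dd\Gamma^n-I^n .
\]
The total variation of $\Gamma^n$ tends to zero on bounded intervals. The functions $u(f(x+v/u)-f(x))$ and $u(g(x+v/u)-g(x))$ converge, locally uniformly in $(x,v)$, to $Df(x)[v]$ and $Dg(x)[v]$. A second application of (F2), to the pair $(\bar X^n,uU^n)$, yields \eqref{eq:U}.

For general $f$, take a compactly supported $C^2$ function equal to $f$ on $\{|x|\le p+2\}$. On the event $\{\sup_{t\le T}|X_t|\le p\}$, the two exact solutions agree on $[0,T]$, and so do the two limits $U$. The error of the modified scheme tends to zero, so on this event the two schemes also agree, up to a probability tending to zero. Letting $p\to\infty$ proves the convergence.

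\medskip
\emph{Identification.} Let $g(x_0)$ be injective. By \eqref{eq:U} and approximation of the integral by Riemann sums, the law of $(Y,U)$ determines that of $(Y,X,I)$. For $x\in\R^d$, let $\Lambda^x$ be the exponent of the L\'evy process
\[
L^x_t=\Big(Y_t,\ g(x)Z_t+\sum_{s\le t}k(x,\Delta Y_s)w_s^+\Big).
\]
By dominated convergence, $L_1^x$ is almost surely continuous in $x$, so $\Lambda^x(\xi)$ is continuous in $x$. By It\^o's formula,
\[
e^{\ii\xi\cdot(Y_t,I_t)}+\int_0^te^{\ii\xi\cdot(Y_s,I_s)}\Lambda^{X_s}(\xi)\dd s
\]
is a local martingale. Stop it at the exit time $\tau$ of $X$ from the unit ball around $x_0$. This gives
\[
\Lambda^{x_0}(\xi)=\lim_{t\downarrow0}t^{-1}\,\E\big[1-e^{\ii\xi\cdot(Y_{t\wedge\tau},I_{t\wedge\tau})}\big],
\]
so $\Lambda^{x_0}$ is determined by the law of $(Y,U)$.

Disintegrate the L\'evy measure of $L^{x_0}$ over its first coordinate $z\neq0$. For $F$-almost every $z$, we obtain the law of $g(x_0)\eta(z)+k(x_0,z)w^+$. Apply a left inverse of $g(x_0)$ and add the transpose of the resulting matrix. As $w^-+w^+=W_1$, the result is
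\[
W_1\otimes z+z\otimes W_1+O(|z|^2|w^+|).
\]
The linear map $w\mapsto w\otimes z+z\otimes w$ has a left inverse of norm at most $1/|z|$. Applying it, we obtain the law of a variable of the form $W_1+O(|z||w^+|)$. Since $F$ is infinite, we may let $z\to0$ within any set of full $F$-measure. This determines the law of $W_1$, and hence $\Psi$.

Finally, $\Lambda^{x_0}(0,\mu)-\Upsilon(g(x_0)^*\mu)$ depends on $(\Psi,\Phi)$ only through $\Psi$, and the adjoint $g(x_0)^*$ is surjective. So $\Upsilon$ is determined, and then so is $\Phi$, by \eqref{eq:Upsilon}. The pair $(\Psi,\Phi)=(0,0)$ gives $U=0$, which proves the last assertion.\qed

\subsection{Proof of Theorem~\ref{thm:rates}}\label{sec:proofrates}

Here $\gamma_n=0$. Under (a), every subsequence has a further subsequence satisfying Condition~\ref{C2}, so Theorem~\ref{thm:limit} gives (b). Along such a subsequence,
\begin{equation}\label{eq:Qlimit}
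Q(u_n)/n\to\sup_{|\xi|\le1}|\Psi(\xi)|+\sup_{|\theta|\le1}|\Phi(\theta)| .
\end{equation}
By Lemma~\ref{lem:exponent}(b), this limit vanishes only if $\Psi$ and $\Phi$ vanish identically. The assertions on nontrivial limit points thus follow from Theorem~\ref{thm:limit}. Example~\ref{ex:basic} shows that (b) implies (c). For the remaining implication we need the following lemma.

\begin{lemma}\label{lem:tails}
Let $(u_n)$ be a rate for a nondegenerate equation. Suppose that, along a subsequence, $v_n\to\infty$, $v_n\le u_n$ and $Q(v_n)=O(n)$. Then $(v_n)$ satisfies Condition~\ref{C1} along that subsequence.
\end{lemma}

\begin{proof}
We must prove \eqref{eq:tails} for $v=v_n$. By \eqref{eq:Q}, the bound \eqref{eq:B1} holds with $v$ in place of $u$. We use the bulk, the medium jumps and Lemma~\ref{lem:cell} with this normalisation. Since
\[
R_i=\big(f(X^n_{t_{i-1}})-f(X_{t_{i-1}})\big)\Delta_iY-(U^n_{t_i}-U^n_{t_{i-1}}),
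\]
the variables $\max_{i\le n}v|R_i|$ are tight. We shall show that a single pair of jumps with a large product forces a large local error.

Choose $r,c_0>0$ such that $|g(x)\theta|\ge c_0|\theta|$ for all $\theta$ and all $x$ in the ball $\mathcal B=\{|x-x_0|\le r\}$. Apply Lemma~\ref{lem:cell} to a compactly supported function that equals $f$ within distance $2$ of $\mathcal B$. Consider a cell that starts at $x\in\mathcal B$, has no jump larger than $\delta$, and has exactly two medium jumps, $y$ and then $z$. Suppose that $p=v|y||z|>K\ge1$. We have $v\|\zeta^\delta-y\otimes z\|\le Cva(a+\Sigma)\le C$, so the lemma gives
\[
v\,\|R^x_h-g(x)(y\otimes z)\|\le C(1+\delta p),\qquad\Big\|\sup_{s\le h}|X^x_s-x|\Big\|\le C(a+2\delta).
\]
Fix $\delta$ so small that, for all large $K$ and $n$, these bounds are at most $c_0p/4$ and $1/2$ respectively. By Chebyshev's inequality, with conditional probability at least $1/2$ we have both $v|R^x_h|\ge c_0p/2$ and $\sup_s|X_s^x-x|\le1$. On this event the modification of $f$ has no effect.

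Note that $v|y||z|>K$ and $|y|,|z|\le\delta$ force both jumps to be medium. Hence, on $\{X_{t_{i-1}}\in\mathcal B\}$, the conditional probability of $\{v|R_i|>c_0K/2\}$ given the past at time $t_{i-1}$ is at least
\[
\pi_n=\tfrac14\,e^{-hF(|x|>1/v)}\,h^2\,(F_\delta\otimes F_\delta)(v|y||z|>K).
\]
Choose $t\in(0,1]$ such that $X$ stays in $\mathcal B$ on $[0,t]$ with probability at least $3/4$. Let $\iota$ be the first index with $v|R_\iota|>c_0K/2$. Then
\[
\Pro(\iota\le n)\ge\pi_n\sum_{i\le nt}\Pro(\iota\ge i,\ X_{t_{i-1}}\in\mathcal B)\ge\pi_n\lfloor nt\rfloor\big(\tfrac34-\Pro(\iota\le n)\big).
\]
By tightness, $\lim_K\limsup_n\Pro(\iota\le n)=0$. The exponential factor in $\pi_n$ is bounded below by \eqref{eq:basic}, and therefore
\[
\lim_{K\to\infty}\limsup_n\,h\,(F_\delta\otimes F_\delta)(v|y||z|>K)=0 .
\]
As $F$ is infinite, $F_\delta(|y|>\delta')>0$ for some $\delta'>0$. Restricting to such $y$, and noting that $F_1-F_\delta$ is finite, we get $\lim_K\limsup_nhF_1(v|z|>K)=0$. Finally, the pairs with a component larger than $\delta$ contribute at most $2F_1(|y|>\delta)F_1(v|z|>K)$ to $(F_1\otimes F_1)(v|y||z|>K)$. This proves \eqref{eq:tails}.
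\end{proof}

Now assume (c), and suppose that $Q(u_n)/n\to\infty$ along a subsequence. Choose $v_n$ with $Q(v_n)=n$. Then $v_n\to\infty$, and $v_n/u_n\to0$ along the subsequence by Lemma~\ref{lem:exponent}(b). By Lemma~\ref{lem:tails}, $(v_n)$ satisfies Condition~\ref{C1} there. By \eqref{eq:Qlimit} and Theorem~\ref{thm:limit}, $v_nU^n$ then has a nontrivial limit point along the subsequence. But $v_nU^n=(v_n/u_n)\,u_nU^n\Rightarrow0$, a contradiction. Hence $Q(u_n)=O(n)$, and Lemma~\ref{lem:tails} with $v_n=u_n$ gives (a).\qed

\subsection{Proofs of Propositions~\ref{prop:exist}, \ref{prop:conv} and~\ref{prop:centred}}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We use Theorem~\ref{thm:rates} throughout.

(i) Suppose that $(u_n)$ satisfies Condition~\ref{C1} and that $Q(u_n)\ge c_1n$ for large $n$, with $c_1>0$. For large $v$ take $n=\lfloor Q(v)/c_1\rfloor+1$. Then $v<u_n$ and $n\le2Q(v)/c_1$, so
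\[
Q(\delta v)/Q(v)\le(2/c_1)\,Q(\delta u_n)/n .
\]
For small $\delta$, the upper limit of the right-hand side is less than one.

Conversely, suppose $Q(v/L)\le\beta Q(v)$ for large $v$, where $\beta<1$. If $Q(u_n)=n$, then $\limsup_nQ(u_n/L^j)/n\le\beta^j$ for every $j$, which gives Condition~\ref{C1}. If $(u_n)$ and $(u_n')$ are two rates of the stated kind, then $Q(\delta u_n)<Q(u_n')$ for some $\delta>0$ and all large $n$. Thus $\delta u_n<u'_n$, and the roles can be exchanged.

(ii) Given a sharp rate, take $v_m=u_{n_m}$ along a subsequence on which $Q(u_n)/n$ is bounded below. Conversely, given $(v_m)$, we may assume that $n_m=\lceil Q(v_m)\rceil$ is strictly increasing. Put $u_{n_m}=v_m$, and choose $u_n$ with $Q(u_n)=\sqrt n$ for all other $n$. This sequence is a sharp rate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
Sufficiency is Theorem~\ref{thm:limit}. If $(\bar Y^n,u_nU^n)$ converges, then Condition~\ref{C1} holds by Theorem~\ref{thm:rates}. So every subsequence has a further one satisfying Condition~\ref{C2}. By the last part of Theorem~\ref{thm:limit}, all the resulting pairs $(\Psi,\Phi)$ coincide. Hence Condition~\ref{C2} holds along the whole sequence.
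\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:centred}]
Integration by parts in \eqref{eq:power} gives $G_1(v)=O(v)$ and
\[
\int_{\pm x>1/v}|x|\,F_1(\mathrm dx)=(c_\pm+o(1))\log v\qquad(v\to\infty).
\]
Hence $n\gamma_n=O((\log n)^2/n)$. Moreover, $hG_1(u)\to0$ and $uhB_1(u)\to-(c_+-c_-)$. By \eqref{eq:split} below, $h\psi(u\xi)\to\ii(c_+-c_-)\xi$ locally uniformly.

Put $p_+=c_+^2+c_-^2$ and $p_-=2c_+c_-$. We claim that
\begin{equation}\label{eq:product}
(F_1\otimes F_1)(\pm xy>1/v)=(p_\pm+o(1))\,v\log v .
\end{equation}
Integrate first in $y$. On $\{|x|>K/v\}$ we have $F_1(\pm y>1/(v|x|))=(c_\pm+o(1))v|x|$, where the $o(1)$ tends to zero uniformly as $K\to\infty$. The region $1/v<|x|\le K/v$ contributes $O(v)$ for fixed $K$, and the region $|x|\le1/v$ contributes nothing. Adding over the signs of $x$ and $y$ proves \eqref{eq:product}.

Let $\nu_n$ be the image of $h\,F_1\otimes F_1$ under $(x,y)\mapsto uxy$. The choice of $\gamma_n$ gives
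\[
h\chi(u\theta)+2\ii nu\theta\gamma_n=-\ii uhb^2\theta+\int\big(1-e^{\ii\theta r}+\ii\theta r\ind_{\{|r|\le1\}}\big)\nu_n(\mathrm dr),
\]
and $uh\to0$. By \eqref{eq:product}, $\nu_n(\pm(r,\infty))\to p_\pm/r$ for every $r>0$. Also $\nu_n(|\cdot|>r)\le C(1+|\log r|)/r$ for $r\le1$, so $\sup_n\int_{|r|\le\eps}r^2\nu_n(\mathrm dr)\to0$ as $\eps\downarrow0$. The right-hand side therefore converges locally uniformly to $\Phi(\theta)$. Since $\Phi\ne0$, Theorem~\ref{thm:limit} gives the remaining assertions.
\end{proof}

\appendix
\section{Appendix}

We prove here the elementary bounds on exponents used above, and we check that the limit processes are well defined.

\begin{lemma}\label{lem:exponent}
Let $\varphi(\xi)=-\ii\,\xi\cdot m+\int\kappa(\xi\cdot x)\nu(\mathrm dx)$, where $\nu$ is a L\'evy measure on the unit ball of a Euclidean space. Put
\[
\varphi^*(v)=\sup_{|\xi|\le v}|\varphi(\xi)|,\qquad G(v)=\int(1\wedge v^2|x|^2)\nu(\mathrm dx),\qquad B(v)=m-\int_{v|x|>1}x\,\nu(\mathrm dx).
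\]
With constants depending only on the dimension, the following hold.
\begin{enumerate}
\item[(a)] $G(v)\asymp\sup_{|\xi|\le v}\Re\varphi(\xi)$ and $\varphi^*(v)\asymp G(v)+v|B(v)|$.
\item[(b)] $\varphi^*(Lv)\le CL^2\varphi^*(v)$ for $L\ge1$.
\item[(c)] $\varphi^*(\delta v)\le C\delta K\varphi^*(v)+2\nu(v|x|>K)$ for $\delta\le1\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1-\cos(\xi\cdot x)\le2(1\wedge v^2|x|^2)$ for $|\xi|\le v$. The average of the left-hand side over this ball is at least a constant times $1\wedge v^2|x|^2$. This proves the first part of (a). Next,
\begin{equation}\label{eq:split}
\varphi(\xi)=-\ii\,\xi\cdot B(v)+\int_{v|x|\le1}\kappa(\xi\cdot x)\,\nu(\mathrm dx)+\int_{v|x|>1}(1-e^{\ii\xi\cdot x})\,\nu(\mathrm dx).
\end{equation}
For $|\xi|\le Lv$, the two integrals are together at most $2L^2G(v)$ in modulus. This gives the rest of (a), and then (b). For (c), take $|\xi|\le\delta v$ in \eqref{eq:split}, and bound the last integrand by $\delta K$ on $\{v|x|\le K\}$ and by $2$ elsewhere.
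\end{proof}

\begin{lemma}\label{lem:welldef}
Under Condition~\ref{C2}, the integral in \eqref{eq:Upsilon} converges absolutely and $\Upsilon$ is the exponent of a L\'evy process. The limit in \eqref{eq:Z} exists in probability, locally uniformly in time, and the sum in \eqref{eq:I} converges absolutely almost surely.
\end{lemma}

\begin{proof}
Fix $L\ge1$ and put $\mathfrak m(x)=\sup_{|\xi|\le L|x|}\big(|\Psi(\xi)|^2+\Re\Psi(\xi)\big)$. For $|x|\le1$ and $|\xi|\le L|x|$, formula \eqref{eq:split} with $v=u$ and the bound \eqref{eq:B1} give
\[
h|\psi(u\xi)|\le C\big(|x|+\omega(|x|)\big),\qquad h\Re\psi(u\xi)\le C\,hG_1(u|x|).
\]
By Fatou's lemma, Lemma~\ref{lem:Omega} and \eqref{eq:B2}, $\mathfrak m$ is $F_1$-integrable. We have
\[
\E e^{\ii\theta\cdot\eta(x)}=\int_0^1\exp\big(-r\Psi(\theta x)-(1-r)\Psi(\theta^\top x)\big)\dd r,
\]
and $|1-e^{-z}-z|\le|z|^2/2$ when $\Re z\ge0$. Therefore
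\begin{equation}\label{eq:second}
\big|1-\E e^{\ii\theta\cdot\eta(x)}-\Psi_x(\theta)\big|\le\mathfrak m(x),\qquad|\theta|\le L .
\end{equation}
Averaging the real part over $|\theta|\le1$ gives $\E(1\wedge|\eta(x)|^2)\le C\mathfrak m(x)$. By the L\'evy--It\^o construction, the compensated sum in \eqref{eq:Z} converges.

The same argument gives $\E(1\wedge|x|^2|w^+|^2)\le C\mathfrak m(x)$. Since $1\wedge|x|^2|w^+|\le|x|^2+1\wedge|x|^2|w^+|^2$, we obtain $\sum_{s\le t}|\Delta Y_s|^2|w_s^+|<\infty$ almost surely. As $|k(x,z)|\le C|z|^2$ on bounded sets, the sum in \eqref{eq:I} converges absolutely.

Finally, $|1-\E e^{\ii\theta\cdot\eta(x)}+\ii\theta\cdot c(x)|\le C\,\E(1\wedge|\eta(x)|^2)$ for $|\theta|\le L$. Together with \eqref{eq:second}, this gives $|\Psi_x(\theta)+\ii\theta\cdot c(x)|\le C\mathfrak m(x)$. So $\Upsilon$ is well defined and continuous, and it is the limit as $\delta\downarrow0$ of
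\[
\tfrac12\Phi_\delta(\theta)-\ii\theta\cdot\int_{|x|>\delta}c(x)F_1(\mathrm dx).
\]
These functions are exponents by \eqref{eq:Phidelta} and L\'evy's continuity theorem. By the same theorem, so is $\Upsilon$.
\end{proof}

\end{document}
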